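# Permanent Kapitza trapping of a repulsive Bose-Einstein condensate and its critical interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an optical lattice oscillating with zero mean can hold a repulsive Bose-Einstein condensate in a single well for all times. The trapped states are exact Floquet solutions of the Gross-Pitaevskii equation on a ring, with no averaging or few-mode approximation. For fast driving and deep wells they exist for most parameters up to an explicit critical interaction, above which no solution stays confined. For weak interactions they exist for most driving strengths throughout the domain of classical stability.

## I. Introduction

A pendulum whose pivot vibrates quickly can stand upside down [1,2]. The same mechanism confines ions in Paul traps [3], and it has been applied to matter-wave solitons [4] and used to trap cold atoms [5]. Martin, Georgeot, Guéry-Odelin and Shepelyansky [6] found numerically that it holds a repulsive Bose-Einstein condensate in one well of an amplitude-modulated lattice for long times. Two points remained unsettled. Their estimate of the admissible interaction had to be rescaled by an empirical factor. Also, since noninteracting atoms tunnel out of the well, they asked whether the nonlinearity can produce solutions that stay there forever.

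Gap solitons [7] and exponentially long self-trapping [8] are known for static potentials. A drive, however, couples the condensate to infinitely many nearly resonant fast waves, which an averaged equation omits. Nonlinear Floquet states [9] and self-trapping on stability islands [10] have been studied numerically and in two-mode models. The rigorous constructions of Refs. [11–13] start from a small perturbation of a time-independent linear equation, whereas the drive considered here is not small.

In this paper we construct exact solutions of the Gross-Pitaevskii equation (GPE) of Ref. [6] that never spread. For fast driving we also determine the critical interaction, $\bar g_c=\pi R^2\sqrt s/16$ in the variables defined below. The results are asymptotic in the lattice parameters. They establish the existence of permanently trapped states, and we do not prove that these states are stable under perturbation.

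## II. Classical dynamics in the lattice

We denote by $x$ the lattice phase and by $\theta$ the phase of the drive. The ratio of the oscillation frequency in the static lattice to the driving frequency is $R$ (called $R_{0\ell}$ in Ref. [6]), and $r=R^2$. An atom obeys $\ddot x=r\cos\theta\sin x$. For small $r$ its slow motion takes place in a potential proportional to
$$V(x)=\sin^2x ,$$
whose central well is $I=[-\pi/2,\pi/2]$.

For any $r$, small oscillations obey the Mathieu equation
$$\ddot\xi=r\cos\theta\,\xi .\tag{1}$$
Its first stability interval is $0<r<0.454\ldots$, that is, $R\lesssim0.674$ [3]. Inside a stability interval there is a solution $\xi=b\,e^{i\varphi}$ with $b>0$ even and $2\pi$-periodic, $\varphi$ odd, and $\dot\varphi=r/b^2$. The mean $\beta(r)$ of $\dot\varphi$ is analytic and not constant. Hence the set on which
$$|n+j\beta(r)|\ge c_0\,j^{-2}\qquad(n\in\mathbb Z,\ j\ge1)\tag{2}$$
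fills the interval up to a null set as $c_0\to0$.

## III. Quantum evolution and Floquet states

For lattice depth $s$ and interaction strength $\bar g$, the GPE of Ref. [6] is
$$i\partial_\theta\Psi=\kappa\cos\theta\cos x\,\Psi+\epsilon\left(-\partial_x^2+g|\Psi|^2\right)\Psi,\qquad\int|\Psi|^2dx=1,\tag{3}$$
with $\kappa=R\sqrt s/2$, $\epsilon=R/\sqrt s$ and $g=\bar g\sqrt s$. Thus $r=2\epsilon\kappa$. We place it on a ring of $Q$ lattice periods, which contains $2Q$ wells. The interaction relative to the depth of these wells is
$$\Gamma=\frac{2g}{\kappa^2}=\frac{8\bar g}{R^2\sqrt s}.$$
We measure confinement by
$$P_S=\int_I|\Psi|^2dx,\qquad \mathcal E=\int_{x\notin I}\left(|\Psi|^2+\kappa^{-2}|\Psi_x|^2+\Gamma|\Psi|^4\right)dx .$$
The quantity $\mathcal E\ge1-P_S$ counts both the atoms and the energy outside the central well.

A Floquet state is a solution $\Psi=e^{-i\nu\theta}u(\theta,x)$ with $u$ of period $2\pi$ in $\theta$. We seek $u=\sum_nu_n(x)e^{in\theta}$ with real $u_n$. Such functions form a real Hilbert space with $\langle u,w\rangle=\sum_n\int u_nw_n\,dx$, and the reality condition is preserved by products and conjugation. The pair $U=(u,\nu)$ must solve
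$$F(U)=\Big(Du-\epsilon u_{xx}+\epsilon g|u|^2u-\nu u,\ \tfrac12(1-\|u\|^2)\Big)=0,$$
where $D=-i\partial_\theta+\kappa\cos\theta\cos x$. The derivative of $F$ is the self-adjoint operator
$$\mathcal H(w,\sigma)=(Lw-\sigma u,\,-\langle u,w\rangle),\qquad L=-i\partial_\theta-\epsilon\partial_x^2+B,$$
$$Bw=\left(\kappa\cos\theta\cos x-\nu+2\epsilon g|u|^2\right)w+\epsilon g\,u^2\bar w .$$

The next statement turns an approximate Floquet state into an exact one. Its exponents are not optimized.

**Proposition.** *Let $\Omega$ exceed a suitable absolute constant, let $Q,\kappa,g\le\Omega$, and let $J\subset[1/\Omega,1]$ be a closed interval. Suppose that a smooth family $U_0(\epsilon)=(u_0,\nu_0)$ satisfies, for all $\epsilon\in J$:*

*(a) $\|u_0\|_{H^{100}}$, $\|\partial_\epsilon u_0\|_{H^{100}}$, $|\nu_0|$ and $|\partial_\epsilon\nu_0|$ are at most $\Omega$;*

*(b) $\|F(U_0)\|\le\Omega^{-10^4}$;*

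*(c) every smooth unit vector $W=(w,\sigma)$ with $\|\mathcal HW\|\le1/\Omega$ has $\langle W,\dot{\mathcal H}W\rangle\ge1$, where $\mathcal H$ is taken at $U_0(\epsilon)$ and the dot is the total derivative in $\epsilon$.*

*Then for all $\epsilon\in J$ outside a set of length $1/\Omega$, Eq. (3) has a Floquet state with $\sup_\theta\|u-u_0\|_{H^1_x}\le1/\Omega$.*

We use a Galerkin-Newton iteration with exclusion of parameters [11], and we control the exclusions by monotonicity of eigenvalues, as in Ref. [12]. A large drive can be handled because the small divisors cost less than one time derivative, which a single commutator recovers.

*Proof.* Let $\Pi_N$ project on $|n|\le N$, leaving the scalar component unchanged, and let $\mathcal H_N=\Pi_N\mathcal H\Pi_N$. Put
$$\|u\|_k^2=\sum_n(1+|n|)^{2k}\|u_n\|^2,\qquad|U|_*=|\nu|+\sum_n(1+|n|)^4\|u_n\|_{H^1}.$$
Distances between pairs are measured by $|\cdot|_*$. All pairs $U$ below have $|U|_*\le C\Omega$, so the coefficients of $B$ and their first four $\theta$ derivatives are bounded by $C\Omega^3$.

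Let $N_*$ be the power of two in $[\Omega^{20},2\Omega^{20})$, and set $N_1=N_*^4$ and $N_{j+1}=N_j^{30}$. The letter $\ell$ denotes a power of two with $\ell\ge N_*$.

*Step 1: high harmonics.* Call $\ell$ *good* for $U$ if the compressions of $L$ to the two bands $\ell/2\le|n|\le2\ell$ and $\ell/2\le|n|\le\ell$ have no eigenvalue with $|\lambda|<\ell^{-3/4}$. We claim that if $U(\epsilon)$ has Lipschitz constant at most $\ell^{1/2}$, then $\ell$ is good outside a set of $\epsilon$ of length $C\Omega^{3/2}\ell^{-1/4}$.

Take a unit eigenvector $w$ with $|\lambda|\le1$, and split it into parts $w_\pm$ with $\pm n>0$. Pairing the eigenvalue equation with $w_+$ gives $\|w_+\|\le C\Omega^3/\ell$. Pairing it with $w_-$ then gives $\epsilon\|w_x\|^2\ge\ell/4$. The ordered eigenvalues are Lipschitz in $\epsilon$, and by the Hellmann-Feynman formula
$$\dot\lambda=\|w_x\|^2+\langle w,\dot Bw\rangle\ge\ell/8$$
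at almost every $\epsilon$ for which $|\lambda|\le1$. Each eigenvalue therefore crosses the forbidden window at most once, over a length at most $16\ell^{-7/4}$. By comparison with the free eigenvalues $n+\epsilon j^2/Q^2$, at most $C\Omega^{3/2}\ell^{3/2}$ eigenvalues are ever below 1. This proves the claim.

*Step 2: low harmonics.* Let $W$ be a unit eigenvector of $\mathcal H_{N_1}$ at $U_0$ with $|\lambda|\le N_1^{-2}$. If $\|w_x\|\ge\Omega^2$, then $\dot\lambda\ge\Omega^4-C\Omega^3\ge1$.

Otherwise, pairing the equation with $\mathrm{sgn}(n)w$ gives $\sum_n|n|\,\|w_n\|^2\le C\Omega^4$. Since $\|(1-\Pi_{N_1})B\Pi_{N_1/2}\|\le C\Omega^3/N_1$, the truncation error is small and $\|\mathcal HW\|\le C\Omega^5N_1^{-1/2}\le1/\Omega$. Hypothesis (c) then gives $\dot\lambda\ge1$ again.

Counting as in Step 1, we obtain $\|\mathcal H_{N_1}^{-1}\|\le N_1^2$ outside a set of length $C\Omega^{3/2}N_1^{-1/2}$. We discard that set.

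*Step 3: decay of the harmonics.* Let $N$ be one of the $N_j$. Call $U$ *admissible up to $N$* if $|U-U_0|_*\le N_1^{-3}$ and each $\ell\le N$ is good for some pair within $1/\ell$ of $U$. The inverse bounds of Steps 1 and 2 then hold at $U$ up to a factor 2. For $v=\Pi_Nv$ and fixed even $k$ we claim that
$$\|v\|_{k-1}\le C_k\left(N_*^{k-1}\|v\|+N_*^{-1/4}\|\Pi_NL\partial_\theta^kv\|\right).\tag{4}$$

Take a smooth dyadic partition of unity $\chi_\ell=\chi(|n|/\ell)$ with $\chi$ supported in $(1/2,2)$. The convolution kernel $K_\ell$ of $\chi_\ell$ satisfies $\int(|K_\ell|+|\theta K_\ell'|)\,d\theta\le C$. One integration by parts therefore gives $\|[B,\chi_\ell]\partial_\theta\|\le C\Omega^3$.

Apply the band inverse to $\chi_\ell\partial_\theta^kv$, using the shorter band when $\ell=N$. This yields
$$\|\chi_\ell v\|_{k-1}\le C_k\,\ell^{-1/4}\left(\|\Pi_NL\partial_\theta^kv\|+\Omega^3\|v\|_{k-1}\right).$$
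We sum over $\ell$, add the harmonics below $N_*$, and absorb the last term using $\Omega^3N_*^{-1/4}\le\Omega^{-2}$. This gives (4).

*Step 4: two consequences.* First, suppose that an admissible $U=\Pi_NU$ solves $\Pi_NF(U)=0$. Differentiate this equation $k$ times in $\theta$. The Gagliardo-Nirenberg inequalities in $\theta$, with the uniform bounds on $u$ and $u_\theta$, give $\|\Pi_NL\partial_\theta^ku\|\le C_k\Omega^3\|u\|_{k-1}$. By (4), $\|u\|_{k-1}\le C_kN_*^{k-1}$. Only the lattice term and the cubic term contribute to $(1-\Pi_N)F$. Taking $k=4000$, we find
$$\|F(U)\|\le C_k\Omega^3(N_*/N)^{k-1}\le N^{-2700}.\tag{5}$$

Second, let $\mathcal H_NW=G$ at an admissible $U$. Four differentiations and (4) give $\|w\|_3\le CN_*^3\|W\|+N^4\|G\|$. Projecting the equation on $|n|\le N_1$ gives
$$\|W\|\le2N_1^2\left(\|G\|+C\Omega^3N_1^{-3}\|w\|_3\right).$$
Together these imply $\|W\|\le N^4\|G\|$. Pairing the equation with $w$ gives $\|w_x\|^2\le C\Omega N(\|W\|+\|G\|)^2$, and hence
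$$|\mathcal H_N^{-1}G|_*\le N^{10}\|G\|.\tag{6}$$
For $U=\Pi_NU$, the map $W\mapsto W-\mathcal H_N^{-1}\Pi_NF(U+W)$ thus has Lipschitz constant $C\Omega^2/N\le1/2$ on the ball $|W|_*\le N^{-11}$. If $\|\Pi_NF(U)\|\le N^{-22}$, it produces a zero of $\Pi_NF$ within $2N^{10}\|\Pi_NF(U)\|$ of $U$.

*Step 5: iteration.* We construct solutions $U_j$ of the equation truncated at $N_j$, with
$$|U_{j+1}-U_j|_*\le N_{j+2}^{-2}.\tag{7}$$
We require all $\ell\le N_2$ to be good for $U_0$. For $j\ge1$ we require all $N_{j+1}<\ell\le N_{j+2}$ to be good for $U_j$. By (7), this keeps each $U_j$ admissible up to $N_{j+1}$.

By (a) and (b), $\Pi_{N_1}U_0$ lies within $C\Omega N_1^{-94}$ of $U_0$ and has truncated residual at most $N_2^{-3}$. Step 4 therefore produces $U_1$. For $j\ge1$, Eq. (5) gives $\|F(U_j)\|\le N_{j+2}^{-3}$, and Step 4 produces $U_{j+1}$ satisfying (7).

To use Step 1, we show by induction that $U_j$ has Lipschitz constant at most $N_j^{14}\le N_{j+1}^{1/2}$ on its domain. For $|\epsilon-\epsilon'|\ge N_j^{-13}$ this follows from boundedness. For closer points, the induction hypothesis and (7) place $U_j(\epsilon')$ in the contraction ball around $U_j(\epsilon)$. Its truncated residual at $\epsilon$ is
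$$\frac{|\epsilon-\epsilon'|}{\epsilon'}\,\|\Pi_{N_j}(D-\nu)u\|\le N_j^2\,|\epsilon-\epsilon'| ,$$
so the distance between the two solutions is at most $2N_j^{12}|\epsilon-\epsilon'|$.

We extend $U_j$ to $J$ by linear interpolation and apply Step 1. The total excluded length is at most $C\Omega^{3/2}N_*^{-1/4}\le1/\Omega$. For the remaining $\epsilon$, the $U_j$ converge to a zero of $F$. The norm is conserved by (3), so it equals 1 at every $\theta$. ∎

## IV. Permanent trapping of quantum states

The first two theorems locate the critical interaction for fast driving at
$$\Gamma_c=\frac\pi2,\qquad\text{that is,}\qquad\bar g_c=\frac{\pi}{16}R^2\sqrt s .\tag{8}$$
The third treats finite $R$.

**Theorem 1.** *Fix $0<\delta<\pi/4$ and $M\ge2$. There are $c,C>0$ such that the following holds for every large $\kappa$ and every $\Gamma\in[\delta,\pi/2-\delta]$ outside a set of length $C/\kappa$. Let $\epsilon_0$ be small enough, depending on $\kappa$, $\Gamma$ and $M$, and let $Q\le\epsilon_0^{-M}$. Then for all $\epsilon\in[\epsilon_0/2,\epsilon_0]$ outside a set of length $\epsilon_0^M$, Eq. (3) has a Floquet state with*
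$$\mathcal E(\theta)\le e^{-c\kappa}\quad\text{for all }\theta\in\mathbb R .$$

**Theorem 2.** *Fix $\Gamma>\pi/2$. There are $c,C>0$ such that, if $R\le c$ and $\kappa\ge C$, every $H^1$ solution of Eq. (3) has a mean value of $\mathcal E$ of at least $c$ over every time interval of length $\Theta\ge C/R^2$. This holds on every ring and on the line.*

**Theorem 3.** *Let $\mathcal S$ be a compact interval inside a stability interval of Eq. (1), and fix $\delta>0$ and $0<a\le1\le M$. Let $\kappa$ be large, $Q\le\kappa^M$ and $\kappa^{-M}\le g/\sqrt\kappa\le\kappa^{-a}$. Then for all $r\in\mathcal S$ outside a set of length $\delta$, Eq. (3) has a Floquet state with*
$$P_S(\theta)\ge1-\kappa^{-M}\quad\text{for all }\theta\in\mathbb R .$$

For $Q=1$ these states form the periodic chain of condensates of Ref. [6]. For large $Q$ they describe a single packet among empty wells.

**Proof of Theorem 1.** Write $u=e^{-i\kappa\sin\theta\cos x}v$ and $\nu=\epsilon\mu$. The Floquet equation becomes
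$$-i\partial_\theta v+\epsilon\left(\mathcal P^2v+g|v|^2v-\mu v\right)=0,\qquad\mathcal P=-i\partial_x+\kappa\sin\theta\sin x .\tag{9}$$
The mean of $\mathcal P^2$ over $\theta$ is $-\partial_x^2+\kappa^2V/2$. With $\eta=\sqrt2/\kappa$, $m=\eta^2\mu$ and $f=\sqrt\Gamma\,\phi$, a real stationary state $\phi$ of the averaged equation obeys
$$-\eta^2f''+(V+f^2-m)f=0,\qquad\int f^2=\Gamma .\tag{10}$$
Its linearization is $(z,\sigma)\mapsto(L_+z-\sigma f,\,-\langle f,z\rangle)$, where $L_+=-\eta^2\partial_x^2+V+3f^2-m$. We solve (10) by continuation from a single well, in the spirit of Ref. [14].

*One well.* Let $f_*>0$ minimize $\int_I(\eta^2f'^2+Vf^2+f^4/2)$ at mass $\Gamma$, and let $m_*$ be its multiplier. It solves (10) on $I$ with Neumann conditions. The functional is strongly convex in $f^2$, so $f_*$ is unique and even. By rearrangement it is nonincreasing in $|x|$, and the equation at $x=0$ gives $f_*^2\le m_*$.

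Let $\rho_0=(m_0-V)_+$ be the Thomas-Fermi profile of mass $\Gamma$. Since $\int_I(1-V)=\pi/2$, we have $m_0\le1-c$. The minimum exceeds $\int_I(V\rho_0+\rho_0^2/2)$ by at least $\eta^2\|f_*'\|^2+\frac12\|f_*^2-\rho_0\|^2$. A smoothed $\sqrt{\rho_0}$ as trial function shows that this excess tends to zero with $\eta$.

Hence $f_*^2\to\rho_0$ in $L^2$, and pairing (10) with $f_*$ gives $m_*\to m_0$, both uniformly in $\Gamma$. By monotonicity, $f_*^2\ge c$ on a fixed interval $|x|\le x_0$.

For $z\in H^1(I)$ we have
$$\langle z,L_+z\rangle=\eta^2\int_If_*^2\,|(z/f_*)'|^2+2\int_If_*^2z^2 .$$
For $0\le y\le x$, monotonicity of $f_*$ gives $|z(x)|\le|z(y)|+\int_y^xf_*|(z/f_*)'|$. Averaging over $y\le x_0$ shows that $L_+\ge c\eta^2$. By the Cauchy-Schwarz inequality, $\langle f_*,L_+^{-1}f_*\rangle\ge\Gamma^2/(2\int f_*^4)\ge\Gamma/2$. The single-well linearization therefore has an inverse of norm at most $C\eta^{-4}$.

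*Detuning of the empty wells.* For two masses $\Gamma$ and $\tilde\Gamma$, strong convexity gives
$$(m_*-\tilde m_*)(\Gamma-\tilde\Gamma)\ge\|f_*^2-\tilde f_*^2\|^2\ge(\Gamma-\tilde\Gamma)^2/\pi .$$
The Neumann operator $-\eta^2\partial_x^2+V$ on $I$ has at most $1+1/\eta$ eigenvalues below 1. After removing a set of $\Gamma$ of length $O(\eta)$, $m_*$ is at distance at least $\eta^2$ from its spectrum.

*The ring.* Fix $x_1<x_2<x_3<\pi/2$ with $V(x_1)\ge m_*+c$, and define the barrier regions $Z_i=\{\mathrm{dist}(x,\pi\mathbb Z)\ge x_i\}$. If $-\eta^2z''+qz=h$ with $q\ge c$ on $Z_i$, the Agmon estimate [15] reads
$$\|z\|_{Z_{i+1}}+\eta\|z'\|_{Z_{i+1}}\le C\|h\|_{Z_i}+e^{-c/\eta}\|z\| .\tag{11}$$
It follows by pairing the equation with $\chi^2z$, where $\chi$ is $\exp[-c'\,\mathrm{dist}(x,Z_{i+1})/\eta]$ cut off near the edge of $Z_i$. In particular $f_*$ is exponentially small on $Z_2$. If $\zeta$ is a smooth cutoff supported in $I$ and equal to 1 for $|x|\le x_3$, then $\zeta f_*$ solves (10) on the ring up to $O(e^{-c/\eta})$.

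Suppose that the linearization at $\zeta f_*$ maps $(z,\sigma)$ to $(h,t)$. By (11), $z$ and $\eta z'$ are bounded on $Z_3$ by $C\|h\|+e^{-c/\eta}(\|z\|+|\sigma|)$. Each piece $\zeta(x-l\pi)z$ solves the corresponding single-well problem, with errors controlled by these barrier terms. The single-well inverses are bounded by $C\eta^{-4}$ for $l=0$ and by $\eta^{-2}$ otherwise. Summing squares over the wells gives
$$\|z\|+|\sigma|\le C\eta^{-4}(\|h\|+|t|).$$
A contraction in $H^2\times\mathbb R$ now yields an exact solution $f$ of (10) within $O(e^{-c/\eta})$ of $\zeta f_*$, with invertible linearization. All these bounds are independent of $Q$.

*The driven state.* From here on constants may depend on $\kappa$. Expand $v=\phi+\sum_j\epsilon^jv_j$ and $\mu=\sum_j\epsilon^j\mu_j$ in (9). At each order the oscillating part of $v_j$ is found by integration in $\theta$. Its mean and $\mu_j$ are then fixed by the normalization and by the vanishing of the mean of the bracket in (9). This last step inverts the linearization of (10), and elliptic regularity makes $v_j$ smooth. With $\Omega=\epsilon_0^{-M-3}$ and $J=[\epsilon_0/2,\epsilon_0]$, a long enough truncation satisfies (a) and (b).

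To check (c), let $\|W\|=1$ and $\|\mathcal HW\|\le\epsilon^2$. Put $w=e^{-i\kappa\sin\theta\cos x}z$ and $\Lambda=1+\|w_x\|$. Then
$$-i\partial_\theta z+\epsilon\mathcal Mz-\sigma v=O(\epsilon^2),\qquad\langle v,z\rangle=O(\epsilon^2),$$
where $\mathcal Mz=(\mathcal P^2-\mu+2g|v|^2)z+gv^2\bar z$. Pairing with $\phi$ gives $\sigma=O(\epsilon)$. The oscillating part $z^\perp$ of $z$ is therefore $O(\epsilon\Lambda)$ in $L^2_\theta H^{-1}_x$. It is also $O(\Lambda)$ in $L^2_\theta H^1_x$, so $\|z^\perp\|\le C\epsilon^{1/2}\Lambda$.

Now average the equation over $\theta$ and divide by $\epsilon$. The oscillating part of $\mathcal M$ is of first order in $\partial_x$. Hence the mean of $z$ and the number $\sigma/\epsilon$ solve the static linearized equations with errors $O(\|z^\perp\|+\epsilon)$ in $H^{-1}\times\mathbb R$. Inverting these equations gives $1=\|W\|\le C\epsilon^{1/2}\Lambda$, so
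$$\langle W,\dot{\mathcal H}W\rangle=\|w_x\|^2+O(1)\ge c/\epsilon .$$
The Proposition gives a Floquet state within $O(\epsilon)$ of $e^{-i\kappa\sin\theta\cos x}\phi$ in $H^1$, uniformly in $\theta$. The bound on $\mathcal E$ follows. ∎

**Proof of Theorem 2.** We use a virial identity adapted to the micromotion. Put $v=e^{i\kappa\sin\theta\cos x}\Psi$, $A=\sin\theta\sin x$ and
$$\rho=|v|^2,\qquad q=\kappa^{-1}\mathrm{Im}(\bar vv_x),\qquad\mathcal T=\kappa^{-2}|v_x|^2 ,$$
so that $q^2\le\rho\mathcal T$. Equation (3) gives $\rho_\theta+r(q+A\rho)_x=0$. For a smooth $\chi(\theta,x)$ of compact support in $x$, it also gives
$$\frac d{d\theta}\int\chi q=\int(\chi_\theta+rA\chi_x-rA_x\chi)\,q+r\int\Big[\chi_x\Big(\mathcal T+\frac\Gamma8\rho^2\Big)-\chi AA_x\rho-\frac{\chi_{xxx}}{4\kappa^2}\rho\Big].\tag{12}$$
Both identities extend from smooth to $H^1$ solutions by continuous dependence on the data.

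Choose $\tau>0$ with $\frac\pi2(1+\tau)<\Gamma$. On $I$ set $\chi_0=x/[2(\cos^2x+\tau)]$, and extend it smoothly with support in $|x|<\pi$. Then $\chi_0'\ge c$ on $I$. With
$$\chi=\chi_0+r\cos\theta\,(\chi_0'\sin x-\chi_0\cos x),$$
the coefficient of $q$ on the right of (12) is $O(r^2)$.

Let $\langle\!\langle\cdot\rangle\!\rangle$ be the average over $[\theta_0,\theta_0+\Theta]$ with weight $(2/\Theta)\sin^2[\pi(\theta-\theta_0)/\Theta]$, and put $T=\langle\!\langle\int\mathcal T\rangle\!\rangle$. Integration by parts shows that the left side of (12) averages to $O(\sqrt T/\Theta)$.

Next, $AA_x=\frac14(1-\cos2\theta)V'$. By the continuity equation and another integration by parts, $\langle\!\langle\cos2\theta\int\chi_0V'\rho\rangle\!\rangle=O(\Theta^{-1}+r+r\sqrt T)$. With $d=r+\kappa^{-2}+(r\Theta)^{-1}$ we obtain
$$\Big\langle\!\!\Big\langle\int\chi_x(8\mathcal T+\Gamma\rho^2)\Big\rangle\!\!\Big\rangle\le2\Big\langle\!\!\Big\langle\int\chi_0V'\rho\Big\rangle\!\!\Big\rangle+Cd\,(1+T).$$
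All contributions from outside $I$ are bounded by $C\langle\!\langle\mathcal E\rangle\!\rangle$. Inside $I$ we have $\chi_x\ge(1-Cr)\chi_0'$, and for small $d$ the kinetic term absorbs the interior part of $CdT$. Writing $\varrho=\Gamma\rho$, we conclude that
$$\Big\langle\!\!\Big\langle\int_I(\chi_0'\varrho^2-2\chi_0V'\varrho)\Big\rangle\!\!\Big\rangle\le C\big(d+\langle\!\langle\mathcal E\rangle\!\rangle\big).$$

Our choice of $\chi_0$ satisfies $1+2\chi_0V'=2\chi_0'(\cos^2x+\tau)$. Maximizing over $\varrho$ gives, on $I$,
$$\varrho+2\chi_0V'\varrho-\chi_0'\varrho^2\le\chi_0'(\cos^2x+\tau)^2=\tfrac12\left(\cos^2x+\tau+x\sin2x\right).$$
The right side integrates to $\frac\pi2(1+\tau)$, so
$$\Gamma\,\langle\!\langle P_S\rangle\!\rangle\le\frac\pi2(1+\tau)+C\big(d+\langle\!\langle\mathcal E\rangle\!\rangle\big).$$
Since $P_S\ge1-\mathcal E$, a small $d$ forces $\langle\!\langle\mathcal E\rangle\!\rangle\ge c$. The weight is at most $2/\Theta$, so the unweighted mean is bounded below as well. ∎

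**Proof of Theorem 3.** Put $y=\sqrt\kappa\,x$, $\gamma=g/\sqrt\kappa$ and $u=\kappa^{1/4}e^{-i\kappa\sin\theta}v(\theta,y)$. The Floquet equation becomes
$$-i\partial_\theta v+\frac r2\left(-\partial_y^2+\gamma|v|^2\right)v+\kappa\cos\theta\Big(\cos\frac y{\sqrt\kappa}-1\Big)v=\nu v .\tag{13}$$
Choose $c_0$ so that (2) holds on a compact set $\mathcal D\subset\mathcal S$ whose complement has length at most $\delta/2$. Cover $\mathcal D$ by $O(\kappa)$ intervals $|r-r_0|\le1/\kappa$ with $r_0\in\mathcal D$. All estimates below are uniform in $r_0$.

*Approximate state.* The operator $\mathcal K=-i\partial_\theta-\frac{r_0}2\partial_y^2-\frac12y^2\cos\theta$ has the orthonormal eigenbasis $e^{in\theta}e_j$, with eigenvalues $n+(j+\frac12)\beta$ [16]. Here
$$e_j=b^{-1/2}\exp\Big[\frac{i\dot b\,y^2}{2r_0b}-i\big(j+\tfrac12\big)(\varphi-\beta\theta)\Big]\,h_j(y/b),$$
and $h_j$ are the Hermite functions. By (2), $\mathcal K-\beta/2$ is invertible on smooth functions that are of Schwartz class in $y$ and orthogonal to $e_0$.

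Equation (13) and the normalization can therefore be solved by a formal power series in $1/\kappa$, $\gamma$ and $r-r_0$, starting from $(e_0,\beta/2)$. We truncate the series and multiply it by a fixed cutoff that is supported in $I$ and equals 1 near $x=0$. This gives a family $U_0$ satisfying (a) and (b) with $\Omega=\kappa^{M+102}$.

The coefficient of $\gamma$ in $\nu_0$ is $\frac{r_0}2\langle e_0,|e_0|^2e_0\rangle>0$. Hence $\nu_0$ exceeds its value at $\gamma=0$ by at least $c\gamma$. The symmetry $(\theta,x)\to(\theta+l\pi,x+l\pi)$ carries the $\gamma=0$ series to an approximate linear Floquet state $u^{(l)}$ in each empty well $I_l=I+l\pi$. For the central well we set $u^{(0)}=u_0$.

*Verification of (c).* Suppose that (c) fails along a sequence $\kappa\to\infty$. Since $\partial_\epsilon=2\kappa\partial_r$, we have $\langle W,\dot{\mathcal H}W\rangle=\kappa(\|w_y\|^2+O(1))$. There are thus unit vectors with $\|\mathcal HW\|\le\kappa^{-M-1}$ and $\|w_y\|\le C$.

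Pairing with $u_0$ gives $\sigma=O(\gamma)$. For $l\ne0$ we pair with $u^{(l)}$ and use the detuning $c\gamma\ge c\kappa^{-M}$. For $l=0$ we use the scalar component of $\mathcal HW$. The supports are disjoint, so
$$\sum_l|\langle u^{(l)},w\rangle|^2=O(\kappa^{-2}).\tag{14}$$

Let $Y=\sqrt\kappa\sin x$. The function $h=(D-\epsilon\partial_x^2-\nu_0)w$ satisfies $\|h\|+\|Yh\|=O(\kappa^{-a})$. Define
$$G(\theta)=\int Y^2|w|^2dx,\qquad S(\theta)=\int Y\,\mathrm{Im}(\bar ww_y)\,dx .$$
Since $\partial_yY=\cos x$, the continuity equation with source $h$ gives $\max G-\min G\le C\|Yw\|$. The lattice force is $Y\cos\theta$, so the momentum equation gives $\dot S=G\cos\theta$ up to terms bounded in $L^1(d\theta)$. Multiplying by $\cos\theta$ and integrating over a period yields $\int G\cos^2\theta\,d\theta\le C(1+\|Yw\|)$. The two estimates together show that $\|Yw\|\le C$.

The quantities
$$\|w_y\|_{I_l}^2+\|Yw\|_{I_l}^2+\kappa^a\|h\|_{I_l}^2+\kappa\,|\langle u^{(l)},w\rangle|^2$$
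therefore have a bounded sum, while $\sum_l\|w\|_{I_l}^2\to1$. In some well where $w\neq0$, this quantity is at most $C\|w\|_{I_l}^2$. We move that well to the origin by the symmetry, pass to the variables of (13), and normalize.

The resulting functions $z$ have bounded $\|z_y\|$ and $\|yz\|$, and $\partial_\theta z$ is locally bounded in $L^2_\theta H^{-1}_y$. Take a subsequence along which $r_0$ converges in $\mathcal D$. By the Aubin-Lions lemma, a further subsequence converges in $L^2$ to a unit vector. This limit solves $(\mathcal K-\beta/2)z=0$ and is orthogonal to $e_0$. By (2) the kernel is spanned by $e_0$, which is a contradiction.

The Proposition now applies on each covering interval. The excluded values of $r$ have total length $O(\kappa^2/\Omega)<\delta/2$. Since $u_0$ is supported in $I$, the bound on $P_S$ follows. ∎

## V. Relation to experimental parameters

The critical value (8) is reached when the Thomas-Fermi profile fills the effective well up to the top of its barrier. Reference [6] uses the variable $R_{i0,\mathrm{eff}}=(2/\pi)^{1/4}s^{1/8}\sqrt{\bar g}$, in terms of which (8) reads
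$$\alpha\,R_{i0,\mathrm{eff}}=\frac R{\sqrt2},\qquad\alpha=\frac{2\sqrt2}{(2\pi)^{1/4}}\,s^{-3/8}.$$
This is the classical Kapitza border rescaled by a factor that depends on the depth. At $s=200$ it gives $\alpha\approx0.24$, close to the empirical value $0.2$ used there.

For $s=200$ and $R=0.6$ we have $\kappa\approx4.2$, $\epsilon\approx0.042$ and $\bar g_c\approx1.0$. The trapped runs of Ref. [6], at $\bar g=0.4$ and $0.6$ per occupied well, lie below this value. With the rubidium parameters proposed there, $\bar g_c$ corresponds to about $5\times10^3$ atoms per well. These comparisons extrapolate an asymptotic formula, since our proofs do not certify these particular parameter values.

## VI. Conclusion

We have proved that repulsive interactions and a lattice oscillating with zero mean can keep a condensate in one well forever. The interaction detunes the filled well from the empty ones, and resonances with fast atoms exclude only a small set of parameters. For fast driving the trapped states extend up to $\bar g_c=\pi R^2\sqrt s/16$, and no solution remains confined beyond it. The stability of these states under perturbation remains open, as does the existence of exact solitons with finitely many atoms on the infinite line.

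## References

[1] P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951).

[2] L. D. Landau and E. M. Lifshitz, *Mechanics* (Pergamon, Oxford, 1976), §30.

[3] W. Paul, Rev. Mod. Phys. **62**, 531 (1990).

[4] F. Kh. Abdullaev and R. Galimzyanov, J. Phys. B **36**, 1099 (2003); arXiv:cond-mat/0208071.

[5] J. Jiang *et al.*, Phys. Rev. Lett. **131**, 033401 (2023); arXiv:2112.10954.

[6] J. Martin, B. Georgeot, D. Guéry-Odelin, and D. L. Shepelyansky, Phys. Rev. A **97**, 023607 (2018); arXiv:1709.07792.

[7] P. J. Y. Louis, E. A. Ostrovskaya, C. M. Savage, and Yu. S. Kivshar, Phys. Rev. A **67**, 013602 (2003).

[8] D. Bambusi and A. Sacchetti, Commun. Math. Phys. **275**, 1 (2007).

[9] M. Holthaus, Phys. Rev. A **64**, 011601(R) (2001).

[10] S. Wüster, B. J. Dąbrowska-Wüster, and M. J. Davis, Phys. Rev. Lett. **109**, 080401 (2012); S. Wüster, J. Cree, and M. J. Davis, arXiv:2409.05364.

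[11] W. Craig and C. E. Wayne, Commun. Pure Appl. Math. **46**, 1409 (1993).

[12] M. Berti and P. Bolle, J. Eur. Math. Soc. **15**, 229 (2013).

[13] J.-M. Delort, Anal. PDE **4**, 639 (2011).

[14] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, Princeton, 1982).

[16] K. Husimi, Prog. Theor. Phys. **9**, 381 (1953); H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).
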